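\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sM}{\mathsf M}
\newcommand{\prism}{{\boldsymbol\Delta}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\kfl}{\mathrm{kfl}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\tor}{\mathrm{tor}}
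\newcommand{\fin}{\mathrm{fin}}
\newcommand{\pdiv}{p\text{-}\mathrm{div}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}

\title[Dieudonn\'e theory for finite log group objects]{Log prismatic Dieudonn\'e theory for finite log group objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14L15 (primary), 14L05, 14F30 (secondary)}

\begin{document}

\begin{abstract}
We classify Kato's finite log group objects of $p$-power order over an arbitrary $p$-adic formal fs log scheme. Those which are representable together with their Cartier dual correspond to torsion $F$-gauges on the log syntomification, and these compute their Kummer log-flat cohomology. Over $\cO_K$, and over complete log regular local rings with perfect residue field, we describe all finite log group objects by graded Breuil--Kisin modules with a monodromy operator. This includes the wild objects, which are not subquotients of log $p$-divisible groups. For them the monodromy operator satisfies an inhomogeneous equation, which need not have a solution.
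\end{abstract}

\maketitle

\section*{Introduction}
Let $\cO_K$ be a complete discrete valuation ring of characteristic $0$ whose residue field is perfect of characteristic $p$. The theories of Breuil \cite{Br} and Kisin \cite{Ki1} describe both the $p$-divisible groups over $\cO_K$ and the finite flat commutative group schemes of $p$-power order. Such descriptions now exist over every $p$-adic formal scheme. After the work of Ansch\"utz--Le Bras \cite{ALB} and Mondal \cite{Mo} on quasisyntomic bases, they were obtained by Gardner--Madapusi \cite{GM} and Madapusi--Mondal \cite{MM}. The classifying objects are $F$-gauges, that is, perfect complexes on the syntomification of Drinfeld and Bhatt--Lurie \cite{Dr,Bh}.

Over an fs log scheme $X$, Kato \cite{K1} defines five categories of finite group objects
\[(\fin/X)_c\subset(\fin/X)_d\subset(\fin/X)_r\subset(\fin/X)_e\subset(\fin/X)_f,\]
and corresponding categories of log $p$-divisible groups. The smallest consists of the classical group schemes, and the largest of the sheaves which are classical locally for the Kummer log-flat topology. In this paper all finite group objects are commutative of $p$-power order. W\"urthen--Zhao \cite{WZ} classify $(\pdiv/\cO_K)_f$ and $(\pdiv/\cO_K)_d$ by Dieudonn\'e crystals on two versions of Koshikawa's log prismatic site \cite{Ko}. Inoue \cite{In} gives different foundations for the Kummer version, and extends the classification to semistable formal schemes over $\cO_K$.

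Both theorems concern $p$-divisible groups, for which Kato shows that the categories with index $e$ and $f$ agree. For finite objects they differ. We call the objects outside $(\fin/X)_e$ \emph{wild}. They are not subquotients of log $p$-divisible groups, so the usual passage from isogenies to their kernels does not reach them.

We treat all finite objects over all bases. Let $X_\infty$ be the infinite root stack of $X$, and let $X^\syn_{\log}$ be the log syntomification (Definition \ref{def-syn}). The stacks $X_\infty^\syn$ and $X^\syn_{\log}$ take the places of the Kummer and the strict log prismatic site. On either one, $DM^\tor$ denotes the category of $p$-power torsion perfect complexes with Tor-amplitude in $[-1,0]$ and Hodge--Tate weights in $\{0,1\}$. Similarly $DM$ denotes the category of vector bundles with these weights. If $x$ is a geometric point of $X$ with characteristic monoid $P_x$, the fibre at $x$ of an $F$-gauge on $X_\infty$ is graded by $P_x^\gp\otimes\Q/\Z$. We call the degrees which occur its \emph{exponents}.

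\begin{thm}\label{thmA}
Let $X$ be any $p$-adic formal fs log scheme.
\begin{enumerate}
\item There is an exact equivalence $\cM:(\fin/X)_f\to DM^\tor(X_\infty^\syn)$, compatible with Cartier duality. An object $G$ lies in $(\fin/X)_e$ if and only if its exponents have order prime to $p$. It lies in $(\fin/X)_r$ if and only if the exponents of the connected parts of its fibres vanish. It lies in $(\fin/X)_d$ if and only if all its exponents vanish.
\item The functor $\cM$ induces an exact equivalence
\[(\fin/X)_d\longrightarrow DM^\tor(X^\syn_{\log}),\]
and $R\Gamma_\kfl(X,G)\cong R\Gamma(X^\syn_{\log},\cM(G))$ for $G\in(\fin/X)_d$.
\item Likewise $(\pdiv/X)_f\simeq DM(X_\infty^\syn)$ and $(\pdiv/X)_d\simeq DM(X^\syn_{\log})$.
\end{enumerate}
\end{thm}

The equivalence in (1) follows from \cite{MM} by Kummer descent, which is the method of \cite{WZ,In}. The main point is (2). For $p$-divisible groups, the corresponding step in \cite{In} uses crystalline realizations. These see only $p$ times the exponents, which is not enough for finite objects.

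Our second result is an explicit classification, which we state here for $\cO_K=W[[u]]/(E)$ with $E(0)=p$. Consider a torsion Breuil--Kisin module $(\fM,F,V)$ over some $W[[u^{1/n}]]$, graded by $\frac1n\Z/\Z$. Its fibre $M=\fM/u^{1/n}\fM$ is a graded Dieudonn\'e module. Write $V_\alpha$ for the component of $V$ with values in $M_\alpha$. A \emph{monodromy operator} is a family of $W$-linear maps $N_\alpha:M_\alpha\to M_\alpha$, for $\alpha\in\Q$, such that
\[N_{\alpha+1}=N_\alpha-p,\qquad N_\beta=\sum_{j=0}^{p-1}F\circ\bigl(N_{(\beta+j)/p}+j\bigr)\circ V_{(\beta+j)/p}.\]

\begin{thm}\label{thmB}
There is an exact equivalence between $(\fin/\cO_K)_f$ and the category of graded Breuil--Kisin modules with a monodromy operator.
\end{thm}

Theorem \ref{thm-BK} proves this over every complete log regular local ring with perfect residue field and Zariski log structure, and over its quotients by monomial ideals. There is no restriction on $p$ or on the ramification. We do not give an explicit classification for imperfect residue fields.

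The closest earlier statement is Kato's description of $(\fin/X)_d$, over a strictly local base, by pairs of a classical group and a monodromy map \cite[Thm. 3.1]{K1}. There the monodromy can always be set equal to zero. This fails for wild objects: in Remark \ref{final} we give a graded Breuil--Kisin module for $\cO_K=\Z_p$ which has no monodromy operator.

\section{The Kummer log-flat topology and root stacks}
For a monoid $Q$ we put $\bA_Q=\Spec\Z[Q]$ and $\cA_Q=[\bA_Q/D(Q^\gp)]$, where $D(-)$ denotes the diagonalizable group with given characters. The letter $P$ denotes a sharp fs monoid, and we write $\Lambda=P^\gp$ and $P_\Q=\bigcup_n\frac1nP$.

Let $\cL$ be Olsson's algebraic stack of fs log structures. The maps $\cA_P\to\cL$ are representable, \'etale and jointly surjective \cite[\S5]{Ol}. Let $\cL_\infty\to\cL$ be the infinite root stack \cite{TV} of the universal log structure. Its pullback to $\cA_P$ is $\cA_{P_\Q}$. For a derived stack $Z$ over $\cL$ we form the derived fibre product
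\[\pi:\widetilde Z=Z\times_\cL\cL_\infty\longrightarrow Z.\]
The fibre of $\pi$ over a geometric point $z$ has a single point. Its stabilizer is $I_z=D(P_z^\gp\otimes\Q/\Z)$, where $P_z$ is the characteristic monoid at $z$. For an fs log scheme $X$, the infinite root stack $X_\infty$ is the classical truncation of $\widetilde X$. The two can differ, since $\Z[P]\to\Z[P_\Q]$ need not be flat.

\begin{defn}[{\cite[\S1, \S4]{K1}}]
Let $G$ be an abelian sheaf on $X_\kfl$. It lies in $(\fin/X)_c$ if it comes from a finite locally free group scheme on the underlying scheme, and in $(\fin/X)_f$ if this holds on a Kummer log-flat covering. An object of $(\fin/X)_f$ lies in $(\fin/X)_r$ if it is represented by a finite Kummer log-flat log scheme, and in $(\fin/X)_e$ if this holds on a Kummer \'etale covering. It lies in $(\fin/X)_d$ if it and its Cartier dual $G^\vee$ lie in $(\fin/X)_r$. The categories $(\pdiv/X)_*$ are defined by imposing these conditions on all $G[p^m]$.
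\end{defn}

We regard a $p$-adic formal log scheme as the colimit of its reductions modulo $p^m$. Categories and cohomology over it are the corresponding limits.

Suppose that $X=\Spec R$ has a chart $P$, and put
\[R_n=R\otimes_{\Z[P]}\Z[\tfrac1nP],\qquad\Gamma_n=D(\tfrac1n\Lambda/\Lambda),\qquad X_n=[\Spec R_n/\Gamma_n].\]
Then $\Spec R_n\to X$ is a $\Gamma_n$-torsor in $X_\kfl$. Every quasi-compact Kummer log-flat covering becomes strict over some $R_n$ \cite[2.7]{K2}. Hence $(\fin/X)_f$ is the colimit over $n$ of the categories of finite locally free group schemes on $X_n$. For general $X$ it is therefore the category of such group schemes on $X_\infty$; compare \cite[\S6]{TV}. In particular $G\in(\fin/X)_f$ has at each geometric point $x$ a fibre $G_x$, which is a finite group scheme with an action of $I_x$.

The next lemma is the version for perfect complexes of a criterion for vector bundles due to Kato \cite[Thm. 6.2]{K2} and Alper \cite[Thm. 10.3]{Al}.

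\begin{lem}\label{descent}
The functor $\pi^*:\Perf(Z)\to\Perf(\widetilde Z)$ is fully faithful. A perfect complex $\mathcal E$ lies in its essential image if and only if, for each geometric point $z$, the group $I_z$ acts trivially on the cohomology of the fibre of $\mathcal E$. If $Z$ is affine and this holds at one point $z$, then $\mathcal E$ descends on an \'etale neighbourhood of $z$. If $Z$ is a classical scheme, the same statements hold for every Postnikov truncation of $\widetilde Z$.
\end{lem}
\begin{proof}
By descent we may assume that $Z=\Spec B$ has a chart with $P=P_z$. Complexes on $\widetilde Z$ are then $\Lambda_\Q/\Lambda$-graded modules over $\widetilde B=B\otimes^L_{\Z[P]}\Z[P_\Q]$. As $P$ is saturated, we have $P_\Q\cap\Lambda=P$. So the degree $0$ part of $\widetilde B$ is $B$, which gives full faithfulness.

The condition on fibres is clearly necessary. For the converse, localize $B$ at $z$. Then $\pi_0\widetilde B$ is local, with homogeneous maximal ideal and with the same residue field $k$ as $B$. By assumption the homology of $\mathcal E\otimes_{\widetilde B}k$ is homogeneous of degree $0$. By Nakayama's lemma, a basis of its lowest nonzero homology group lifts to a graded map $\widetilde B^r[a]\to\mathcal E$. The cone satisfies the same assumption, and its fibre has smaller total dimension. After finitely many steps the cone is zero. All of this spreads to a neighbourhood of $z$. There $\mathcal E$ is a successive extension of shifts of $\widetilde B$, so it descends. If $B$ is discrete, the truncations of $\widetilde B$ also have degree $0$ part $B$, and the same proof applies.
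\end{proof}

\begin{lem}\label{kato}
Let $G\in(\fin/X)_f$, and let $x$ be a geometric point of characteristic $p$. On some \'etale neighbourhood of $x$, the object $G$ lies in the category with index
\begin{itemize}
\item $c$, if and only if $I_x$ acts trivially on $G_x$;
\item $r$, if and only if $I_x$ acts trivially on $G_x^\circ$;
\item $e$, if and only if the identity component $I_x^\circ$ acts trivially on $G_x^\circ$.
\end{itemize}
\end{lem}
\begin{proof}
Over a noetherian strictly local base, $G$ is representable if and only if $G^\circ$ is classical \cite[Prop. 1.4, Prop. 2.7(2)]{K1}. Applied over the log point $x$, this proves that the conditions are necessary, since Kummer \'etale coverings do not change $I_x^\circ$.

For the converse, note that \'etale locally $G$ is the strict pullback of an object over a noetherian base. So we may assume that $X$ is noetherian and, by spreading out, strictly local at $x$. In the first two cases we apply Lemma \ref{descent} to the Hopf algebra of $G$ or of $G^\circ$. In the third case $I_x$ acts on $G_x^\circ$ through some $\Gamma_n$ with $p\nmid n$, and over $R_n$ we are in the second case.
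\end{proof}

We also need two facts on cohomology. For more general results related to the second, see \cite{Zh}.

\begin{lem}\label{coh}
\begin{enumerate}
\item For $G\in(\fin/X)_f$ we have
\[R\Gamma_\kfl(X,G)=\varprojlim_{\Spec S\to X_\infty}R\Gamma_\fppf(S,G).\]
\item Let $R$ be a noetherian henselian local ring with perfect residue field of characteristic $p$, and with a chart $P$ which is the characteristic monoid at the closed point. Then every class in $H^2_\kfl(R,\mu_{p^j})$ vanishes on a finite \'etale covering of $R$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For an fs log scheme $Y$ over $X$, let $\mathcal K(Y)$ be the right hand side for $Y$. A Kummer log-flat covering induces an fppf covering of infinite root stacks, compatibly with \v Cech nerves \cite[\S6]{TV}. So $\mathcal K$ satisfies descent on $X_\kfl$. Now let $Y=\Spec R$ have a chart. The map $\Spec(\varinjlim R_n)\to Y_\infty$ is a limit of fppf coverings, and fppf cohomology of $G$ commutes with filtered colimits of rings. Comparing \v Cech nerves gives $\mathcal K(Y)=\varinjlim_nR\Gamma_\fppf(Y_n,G)$. Hence $H^0\mathcal K(Y)=G(Y)$, and every class of positive degree vanishes on an fppf covering of some $\Spec R_n$. This proves (1).

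(2) By the colimit formula we may assume that $R$ is strictly henselian, and that the class is a $\mu_{p^j}$-gerbe $\mathcal Y\to X_n$. This is a tame stack with coarse space $\Spec R$. By \cite[Thm. 3.2 and its proof]{AOV}, it is the quotient of a finite $R$-scheme by a linearly reductive group $\Gamma'$ which lifts the stabilizer of the closed point. That stabilizer is a central extension of $\Gamma_n$ by $\mu_{p^j}$. Its commutator is a homomorphism from $\Gamma_n$ to the constant $p$-group $\underline{\Hom}(\Gamma_n,\mu_{p^j})$, so it is trivial. Thus $\Gamma'$ is diagonalizable, and the identity character of $\mu_{p^j}$ extends to it. It follows that $\mathcal Y$ is the gerbe of $p^j$-th roots of a line bundle on $X_n$. This bundle is given by a character of $\Gamma_n$, so it has a $p^j$-th root on $X_{np^j}$.
\end{proof}

\section{The log syntomification}
In this section and the next, $p$ is locally nilpotent on $X$, and stacks are functors on $p$-nilpotent animated rings. We recall some facts from \cite[\S5]{Bh} and \cite[\S6]{GM}.

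A point $s\in\Z_p^\cN(B)$ determines a $p$-nilpotent animated $W(B)$-algebra $B_s$. If $B$ is a perfect field, then $B_s$ is a field isomorphic to $B$. For a stack $Y$, let $Y^\cN$ be the flat hypersheaf associated with
\[B\longmapsto\{(s,y):s\in\Z_p^\cN(B),\ y\in Y(B_s)\}.\]
Before sheafification, this construction preserves limits and colimits of presheaves, as a functor to objects over $\Z_p^\cN$. It takes quasisyntomic coverings to flat epimorphisms. Therefore $Y\mapsto Y^\cN$ preserves fibre products, and it preserves colimits of quasisyntomic hypersheaves.

There are two open immersions $j_{HT},j_{dR}:Y^\prism\to Y^\cN$, and $Y^\syn$ is their coequalizer. For a Cartier--Witt divisor $I\to W(B)$, both give $B_s=W(B)/I$. The structure map $W(B)\to B_s$ is the projection for $j_{HT}$. For $j_{dR}$ it is Frobenius followed by the projection.

For a monoid $Q$, the Teichm\"uller map $\Z[Q]\to W(\Z[Q])$ gives maps $\bA_Q(B)\to\bA_Q(W(B))\to\bA_Q(B_s)$. These define a morphism $\tau:\bA_Q\times\Z_p^\cN\to\bA_Q^\cN$, functorial in $Q$. Applied to the nerve $\bA_Q\times D(Q^\gp)^\bullet$, it gives a morphism $\tau$ for $\cA_Q$. In the same way we get one for the classifying stack of a diagonalizable group.

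Consider the category of sharp fs monoids whose morphisms are the quotients by faces, followed by isomorphisms. The stack $\cL$ is the colimit of the $\cA_P$ over the opposite category, in \'etale hypersheaves. Indeed, the stalk of the \'etale map $\cA_P\to\cL$ at a geometric point $z$ is the set of morphisms $P\to P_z$, and the colimit of a representable functor is contractible. By base change, $\cL_\infty$ is the colimit of the $\cA_{P_\Q}$. We obtain compatible morphisms
\[\tau:\cL\times\Z_p^\cN\to\cL^\cN,\qquad\tau:\cL_\infty\times\Z_p^\cN\to\cL_\infty^\cN.\]
Multiplication by $p$ on monoids induces an endomorphism $\phi$ of $\cL$, and an automorphism $\phi$ of $\cL_\infty$.

\begin{defn}\label{def-syn}
Put $X^\cN_{\log}=X^\cN\times_{\cL^\cN}(\cL\times\Z_p^\cN)$. Let $X^\prism_{\log}$ and $X'$ be its open parts over $j_{HT}$ and $j_{dR}$. Since Frobenius raises Teichm\"uller elements to the $p$-th power, we have $X'=X^\prism_{\log}\times_{\cL,\phi}\cL$. The \emph{log syntomification} $X^\syn_{\log}$ is the coequalizer of the inclusion $X'\subset X^\cN_{\log}$ and the composite $X'\to X^\prism_{\log}\subset X^\cN_{\log}$.
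\end{defn}

This follows Olsson's principle that log cohomology theories are ordinary ones relative to $\cL$; for the log prismatization see the appendix of \cite{Pe}. The next proposition is a geometric form of the computation of log prismatic cohomology by root stacks in \cite{BLMP}.

\begin{prop}\label{root}
There is a canonical isomorphism $\widetilde X^\cN\cong X^\cN_{\log}\times_\cL\cL_\infty$. The projection to $X^\cN_{\log}$ induces a morphism $\widetilde X^\syn\to X^\syn_{\log}$.
\end{prop}
\begin{proof}
We have $\widetilde X^\cN=X^\cN\times_{\cL^\cN}\cL_\infty^\cN$. So it suffices to show that $\tau$ is an isomorphism for $\cL_\infty$. As $(-)^\cN$ preserves colimits, we may replace $\cL_\infty$ by $\cA_{P_\Q}$. Torsors under $D(\Lambda_\Q)$ are quasisyntomic coverings, so we may further replace $\cA_{P_\Q}$ by the terms of its nerve. These have the form $\bA_Q$ with $Q$ uniquely $p$-divisible.

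Let $S$ be a perfectoid quasisyntomic covering of $\Z_p$. We may check the claim after pullback to $S^\cN$. The ring $S\langle Q\rangle$ is perfectoid, with prism $A_{\inf}(S)\langle Q\rangle$. The filtered prismatization of a perfectoid ring is the Rees stack of its Nygaard filtration, so
\[S\langle Q\rangle^\cN=S^\cN\times_{S^\prism}S\langle Q\rangle^\prism=S^\cN\times\bA_Q.\]
In these coordinates $\tau$ is induced by $p:Q\to Q$, which is an automorphism. This proves the first assertion.

The restrictions of $\tau$ to the two open parts differ by $\phi$. Hence the composite of $\widetilde X^\prism\to X'$ with $X'\to X^\prism_{\log}$ is the projection over $j_{HT}$. This gives the morphism of coequalizers.
\end{proof}

\section{Log-prismatic $F$-gauges}
An $F$-gauge on a stack $Y$ is a perfect complex on $Y^\syn$. It is the same as a compatible system of $F$-gauges on the affines over $Y$, and it can be given by descent along a quasisyntomic covering. Its Hodge-filtered de Rham realization is its pullback along the filtered de Rham point $[\bA^1/\mathbb G_m]\times Y\to Y^\cN$. The jumps of the filtration give the Hodge--Tate weights. As in \cite{MM}, the twist $\cO\{1\}$ has weight $1$ and Dieudonn\'e functors are covariant.

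\begin{defn}
Let $\Perf_{0,1}(Y^\syn)$ be the category of $F$-gauges with Hodge--Tate weights in $\{0,1\}$. The subcategory $DM(Y^\syn)$ consists of the vector bundles. The subcategory $DM^\tor(Y^\syn)$ consists of the objects with Tor-amplitude in $[-1,0]$ which are locally on $Y$ killed by a power of $p$. We use the same notation for $X^\syn_{\log}$, where the weights are those of the pullback to $\widetilde X^\syn$.
\end{defn}

\begin{defn}
Let $(B,(E))$ be a $p$-torsion free prism. A \emph{Breuil--Kisin module} over $B$ is a finitely presented $B$-module $\fM$, of projective dimension at most $1$ and killed by a power of $p$, with linear maps $F:\varphi^*\fM\to\fM$ and $V:\fM\to\varphi^*\fM$ such that $FV=E$ and $VF=E$.
\end{defn}

Base change to another $p$-torsion free prism is exact on these modules. The following theorem collects the results without log structure that we use.

\begin{thm}\label{input}
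\begin{enumerate}
\item \textup{(\cite[Thms. A, B]{MM}, \cite[Thm. A]{GM})} Over a discrete $p$-complete ring $S$ there is an exact equivalence $\cM$ from finite locally free group schemes to $DM^\tor(S^\syn)$. It is compatible with base change and Cartier duality, and $R\Gamma_\fppf(\Spf S,G)=R\Gamma(S^\syn,\cM(G))$. There is also an equivalence from $p$-divisible groups to $DM(S^\syn)$, with $\cM(G[p^m])=\cM(G)/p^m$.
\item \textup{(\cite[Thm. H and \S8]{GM}, in the limit over the level)} For a $p$-nilpotent animated ring $S$, the groupoid of objects of $\Perf_{0,1}(S^\syn)$ is the limit of those for the truncations $\tau_{\le i}S$. Let $S'\to S$ be a square-zero extension. The de Rham realization $\mathcal D$ of an object $\cM$ over $S$ has a canonical lift $\mathcal D'$ to $S'$. The lifts of $\cM$ to $S'$ correspond, functorially, to the lifts of the two-step Hodge filtration $\mathrm{Fil}\to\mathcal D$ to a map of perfect complexes $\mathrm{Fil}'\to\mathcal D'$.
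\item \textup{(\cite[Thm. F]{MM})} Evaluating $\cM(G)\{-1\}$ on a $p$-torsion free prism $(B,(E))$ gives an exact functor $\fM_B$ from finite locally free group schemes over $B/E$ to Breuil--Kisin modules. Suppose that $B$ is a complete noetherian semilocal ring with perfect residue fields. Then $\fM_B$ is an equivalence from the groups with connected closed fibres to the modules on which $V$ is nilpotent modulo the radical.
\end{enumerate}
\end{thm}

Let $x:\Spec k\to X$ be a point with $k$ algebraically closed. A chart $P=P_x$ of this log point gives a map $\Spec k\times\mathrm BI_x\to X_\infty$. It lies over the map $\mathrm BI_x\to\cA_{P_\Q}$ given by the origin. Using the Teichm\"uller map of $\mathrm BI_x$, we obtain
\[\rho_x:k^\cN\times\mathrm BI_x\longrightarrow X_\infty^\cN.\]

\begin{defn}
Let $\cM$ be an $F$-gauge on $X_\infty$ or on $\widetilde X$. The restriction of $\rho_x^*\cM$ along $j_{HT}$ is a perfect complex $M_x$ of $W(k)$-modules, graded by $P_x^\gp\otimes\Q/\Z$. The degrees in which it is nonzero are the \emph{exponents} of $\cM$ at $x$.
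\end{defn}

The restriction along $j_{dR}$ is the same complex with all degrees multiplied by $p$, because the two Teichm\"uller maps differ by the $p$-th power on $I_x$.

\begin{prop}\label{strict}
Pullback identifies $\Perf_{0,1}(X^\syn_{\log})$ with the full subcategory of $\Perf_{0,1}(\widetilde X^\syn)$ of objects whose exponents vanish at all points.
\end{prop}
\begin{proof}
By Proposition \ref{root}, Lemma \ref{descent} applies to $\pi:\widetilde X^\cN\to X^\cN_{\log}$ and to its open part $\widetilde X^\prism\to X'$. So pullback is fully faithful. Moreover an $F$-gauge $\cM$ descends as soon as its restriction to $\widetilde X^\cN$ does, since the gluing isomorphism then descends to $X'$. Thus $\cM$ descends if and only if the stabilizers of $\pi$ act trivially on its fibres.

A point $(s,y)$ of $\widetilde X^\cN$ with values in an algebraically closed field $\Omega$ factors through $(\Omega_s)^\cN$, and $\Omega_s$ is an algebraically closed field. So the maps $\rho_x$ reach all geometric points. The composite $\pi\rho_x$ factors through $k^\cN$. The composite of $\rho_x$ with the projection to $\cL_\infty$ is given by $\mathrm BI_x\to\cA_{P_\Q}$, since this map commutes with the Teichm\"uller maps. Hence $\rho_x$ identifies $I_x$ with the stabilizers of $\pi$. So $\cM$ descends if and only if $I_x$ acts trivially on $\rho_x^*\cM$ for every $x$.

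We have $k^\cN=[\Spf(W(k)[u,t]/(ut-p))/\mathbb G_m]$. Thus $\rho_x^*\cM$ is a sequence of complexes $M^i$ with $I_x$-action, linked by $u$ and $t$. Its reduction modulo $(u,t)$ is concentrated in two adjacent indices $a$ and $a+1$. It follows that $t$ identifies all $M^i$ with $i\le a$, and $u$ identifies all $M^i$ with $i\ge a+1$. These two complexes are the restrictions along $j_{dR}$ and $j_{HT}$. The action of $I_x$ on both is trivial if and only if the exponents at $x$ vanish.
\end{proof}

Group objects live on $X_\infty$, so it remains to remove the derived structure of $\widetilde X$.

\begin{prop}\label{truncate}
The restriction functor $\Perf_{0,1}(\widetilde X^\syn)\to\Perf_{0,1}(X_\infty^\syn)$ is an equivalence between the subcategories of objects whose exponents vanish.
\end{prop}
\begin{proof}
We may assume that $X$ is affine with a chart. Put $Y_i=\tau_{\le i}\widetilde X$, so that $Y_0=X_\infty$. The steps of a Postnikov tower are functorially square-zero extensions. By descent along the standard covering of $\widetilde X$, Theorem \ref{input}(2) therefore applies to the tower $(Y_i)$.

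Let $\cM$ be an object over $Y_i$ whose exponents vanish. Over the filtered de Rham point, the map $W(B)\to B_s$ factors through $W(B)\to B$. Hence the filtered de Rham point of $\Spec k\times\mathrm BI_x$ factors through $\rho_x$. By the last paragraph of the previous proof, $I_x$ acts trivially on the fibres of $\mathrm{Fil}$ and $\mathcal D$. It then also acts trivially on the fibres of $\mathcal D'$, and on those of any lift of $\mathrm{Fil}$ to $Y_{i+1}$.

By Lemma \ref{descent}, the perfect complexes with this property form the category $\Perf(X)$, on $Y_i$ as well as on $Y_{i+1}$. So the space of lifts of $\mathrm{Fil}\to\mathcal D$ is contractible, and the same holds for the space of lifts of $\cM$. In the limit over $i$, restriction is an equivalence on groupoids of objects.

An exact functor of stable $\infty$-categories with this property is an equivalence. Indeed, $\mathrm{Map}(\cM,\cM')$ is naturally a retract of the loop space of $\mathrm{Aut}(\cM\oplus\cM'[1])$.
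\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may assume that $p$ is nilpotent on $X$. Theorem \ref{input}(1) and descent on $X_\infty$ give the equivalence in (1).

Let $I_x$ act on $G_x$ through $\Gamma_n=D(\Xi)$. The action is an automorphism of $G_x\otimes k[\Xi]$. Consider the prism $B=W(k)[\Xi]$, with $E=p$ and $\varphi([\alpha])=[p\alpha]$. Its map to the prismatization of $k[\Xi]$ is the Teichm\"uller map. So $\fM_B$ takes our automorphism to multiplication by $[\alpha]$ on the part of degree $\alpha$. By Theorem \ref{input}(3), $\fM_B$ is faithful on connected groups. Hence $I_x$ acts trivially on $G_x^\circ$ if and only if the exponents of $G_x^\circ$ vanish. Replacing $\Xi$ by its $p$-primary quotient, we see that $I_x^\circ$ acts trivially on $G_x^\circ$ if and only if these exponents have order prime to $p$. The exponents of the \'etale quotient of $G_x$ always have order prime to $p$, since $I_x^\circ$ acts trivially on it. Lemma \ref{kato} now gives the criteria for $r$ and $e$.

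Cartier duality changes the signs of the exponents, and it takes the \'etale quotient of $G_x$ into $(G_x^\vee)^\circ$. This gives the criterion for $d$.

By Propositions \ref{strict} and \ref{truncate}, $\Perf_{0,1}(X^\syn_{\log})$ is the full subcategory of $\Perf_{0,1}(X_\infty^\syn)$ defined by the vanishing of the exponents. This identification respects Tor-amplitude, which is tested on the stacks $k^\cN$. It respects the property of being killed by $p^m$, by full faithfulness. The equivalence in (2) follows. Since $\cO$ lies in the same subcategory, we also get
\[R\Gamma(X^\syn_{\log},\cM(G))=R\Gamma(X_\infty^\syn,\cM(G))=\varprojlim_{\Spec S\to X_\infty}R\Gamma_\fppf(S,G).\]
This is $R\Gamma_\kfl(X,G)$ by Lemma \ref{coh}(1). Part (3) follows in the same way, because a vector bundle $\cM$ has the same exponents as each $\cM/p^m$.
\end{proof}

\section{Breuil--Kisin modules with monodromy}
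Let $k$ be a perfect field of characteristic $p$, and let $W=W(k)$ with Frobenius $\sigma$. We fix
\[A=W[[P\oplus\N^r]]/\mathfrak a,\qquad E\in p+J,\qquad R=A/E.\]
Here $\mathfrak a$ is a proper ideal generated by monomials, and $J$ is the kernel of $A\to W$. We give $R$ the log structure with chart $P$. With $\mathfrak a=0$ we obtain every complete log regular local ring with residue field $k$ and Zariski log structure \cite[Thm. 3.2]{K3}. Other examples are the rings $\cO_K/\pi^a$ and the log points.

Let $\varphi$ act on $A$ by $\sigma$ on $W$ and by the $p$-th power on monomials. The quotients $J^i/J^{i+1}$ are free over $W$, and $E$ acts on them as $p$. So $(A,(E))$ is a $p$-torsion free prism. The ring $A_n=A\otimes_{\Z[P]}\Z[\frac1nP]$ is of the same kind, with augmentation ideal $J_n$. It is graded by $\frac1n\Lambda/\Lambda$, and $A_n/E=R_n$.

\begin{defn}
A \emph{graded Breuil--Kisin module} is a Breuil--Kisin module $\fM$ over some $A_n$, graded as an $A_n$-module, such that $F$ and $V$ preserve degrees. Here $\deg(a\otimes m)=\deg a+p\deg m$ on $\varphi^*\fM$. We identify $\fM$ with its base changes to the rings $A_{nl}$; these functors are fully faithful.

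On the fibre $M=\fM/J_n\fM$ we regard $F$ and $V$ as semilinear endomorphisms. We call $\fM$ \emph{connected} if $V$ is nilpotent on $M$, \emph{\'etale} if $V$ is bijective on $M$, and \emph{unipotent} if $F$ is nilpotent on $M$. For $\alpha\in\Lambda_\Q$, let $M_\alpha$ be the part of degree $\alpha\bmod\Lambda$, and let $V_\alpha$ be $V$ followed by the projection to $M_\alpha$.
\end{defn}

\begin{defn}
A \emph{monodromy operator} on $\fM$ is a family of $W$-linear maps $N_\alpha:M_\alpha\to M_\alpha\otimes\Lambda$, for $\alpha\in\Lambda_\Q$, such that
\begin{align}
N_{\alpha+\lambda}&=N_\alpha-p\lambda&&(\lambda\in\Lambda),\label{M1}\\
N_\beta&=\sum_\alpha F\circ\bigl(N_\alpha+(p\alpha-\beta)\bigr)\circ V_\alpha&&(\beta\in\Lambda_\Q).\label{M2}
\end{align}
An element $\lambda\in\Lambda$ stands for the map $m\mapsto m\otimes\lambda$. The sum runs over representatives modulo $\Lambda$ of the $\alpha$ with $p\alpha-\beta\in\Lambda$. By \eqref{M1} it does not depend on their choice. We write $BK^N(A)$ for the category of pairs $(\fM,N)$. It is an exact category, with the sequences that are exact on underlying modules.
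\end{defn}

The second part of the next lemma is modelled on \cite[Prop. 1.2.11]{Ki2}.

\begin{lem}\label{linear}
\begin{enumerate}
\item A connected or unipotent graded Breuil--Kisin module has a unique monodromy operator. A morphism with connected source or unipotent target commutes with any monodromy operators.
\item Every object of $BK^N(A)$ is an extension of an \'etale object by a connected one. Every morphism from a connected object to an \'etale one is zero.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The families satisfying \eqref{M1} form a torsor under the graded maps $h:M\to M\otimes\Lambda$. Since $FV=p$ on $M$, the right hand side of \eqref{M2} again satisfies \eqref{M1}. It thus defines an affine endomorphism of this torsor, with linear part $h\mapsto FhV$. If $F$ or $V$ is nilpotent, there is a unique fixed point. For a morphism $f$, the difference $h=N'f-fN$ is a graded map with $h=FhV$. It vanishes under either assumption.

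(2) The exact duality $\Ext^1_{A_n}(-,A_n)$ on graded Breuil--Kisin modules exchanges $F$ and $V$. By (1), the extension can be constructed without regard to $N$. So it suffices to find a subobject on which $F$ is an isomorphism, with unipotent quotient.

Let $M'=\bigcap_aF^aM$. It is a graded submodule on which $F$ is bijective. So multiplication by $p$ permutes its degrees, and $F^{-1}$ takes homogeneous elements of $M'$ to homogeneous elements. For $y\in M'$, choose lifts $y_a\in\fM$ of $F^{-a}y$ and put $s(y)=\lim_aF^ay_a$. Since $\varphi(J_n)\subset J_n^p$, the limit exists and is independent of the lifts. The map $s$ is $W$-linear and graded, and it commutes with $F$.

The cone of $A_n\otimes_WM'\to\fM$ is perfect, and its derived base change to $W$ is $M/M'$. So it is represented by a map of finite free modules in degrees $-1$ and $0$. This map is bijective after inverting $p$, hence injective. Thus $A_n\otimes_WM'$ is a submodule of $\fM$ whose quotient has projective dimension at most $1$. It is stable under $V=EF^{-1}$, and the quotient is unipotent.

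Finally, on a connected module the iterates of $V$ tend to zero $J_n$-adically, while on an \'etale module they are isomorphisms. This gives the last assertion.
\end{proof}

We have $\fM_A(\mu_{p^j})=(A/p^j)x_0$ with $F(1\otimes x_0)=x_0$. We also have $\fM_A(\Z/p^m)=(A/p^m)x_1$ with $Vx_1=1\otimes x_1$. To see this, fix such a generator of $W\{-1\}$. It lifts uniquely to $A\{-1\}$, because $b\mapsto\varphi(b)/b$ is bijective on $1+J$.

\subsection{The monodromy of a finite log group object}
Let $C$ be the $p$-completion of a smooth $W$-algebra, with a Frobenius lift $\varphi$ and $E=p$. Let $\Omega$ be its module of continuous differentials, and put $\varphi_1=d\varphi/p$ on $\Omega$. Let $G$ be a finite locally free group scheme over $C/p$, and put $\sM=\fM_C(G)$. Then $\varphi^*\sM$ is the value on $C$ of the crystalline realization, so it has a functorial connection $\nabla$. For a $p$-divisible group it is the usual Dieudonn\'e crystal of the dual \cite[\S4.3]{ALB}. We define
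\[\Theta=(F\otimes1)\circ\nabla\circ V:\sM\longrightarrow\sM\otimes\Omega.\]

\begin{lem}\label{conn}
\begin{enumerate}
\item We have $\Theta(fm)=f\Theta(m)+pm\otimes df$ for $f\in C$ and $m\in\sM$.
\item If $\Theta(m)=\sum m_i\otimes\omega_i$, then $\nabla(1\otimes m)=\sum(1\otimes m_i)\otimes\varphi_1(\omega_i)$.
\item Let $G$ be the Kummer extension of $\Z/p$ by $\mu_p$ attached to a unit $q$, and lift $x_1$ to $\sM$. Then $\Theta(x_1)=c\,x_0\otimes d\log q$ for a universal nonzero constant $c$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from $FV=p$. For (2), Raynaud's theorem \cite[3.1.1]{BBM}, applied to $G^\vee$, shows that $G$ is Zariski locally a quotient of a truncation of a $p$-divisible group. So it suffices to treat $p$-divisible groups, for which $\sM$ is projective. Write $\nabla(Vm)=\sum y_i\otimes\eta_i$. Since $\varphi^*V$ is horizontal,
\[(\varphi^*V\otimes1)\nabla(1\otimes m)=p\sum(1\otimes y_i)\otimes\varphi_1(\eta_i).\]
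We apply $\varphi^*F$ and divide by $p$.

In (3), the element $Vx_1$ generates the Hodge filtration, and it lifts the horizontal generator of the quotient. So the coefficient of $1\otimes x_0$ in $\nabla(Vx_1)$ is the Kodaira--Spencer class of the extension. Up to normalization this class is $d\log q$. Indeed, it suffices to check this for the universal unit after completion at $q=1$, where it is Serre--Tate theory \cite[\S\S3--4]{Ka}.
\end{proof}

Now let $G\in(\fin/R)_f$ be given as a $\Gamma_n$-equivariant group scheme over $R_n$, and put $\Xi=\frac1n\Lambda/\Lambda$. The rings $A_n[\Xi^i]$, with $\varphi([\alpha])=[p\alpha]$, form a cosimplicial prism which lifts the nerve of $\Spec R_n\to X_n$. Evaluation on it makes $\fM(G)=\fM_{A_n}(G)$ a graded Breuil--Kisin module. Its fibre $M$ is the Dieudonn\'e module of the closed fibre $G_k$.

Take $C=W[\Lambda]^\wedge$, with monomials $z^\lambda$ and $\varphi(z^\lambda)=z^{p\lambda}$. We identify $\Omega$ with $C\otimes\Lambda$ through the forms $d\log z^\lambda$, which are fixed by $\varphi_1$. The group $G_k\otimes k[\frac1n\Lambda]$ descends along the $\Gamma_n$-torsor $\Spec k[\frac1n\Lambda]\to T=\Spec k[\Lambda]$ to a group $G_T$. By base change of prisms, $\fM_C(G_T)$ is the degree $0$ part of $M\otimes_WW[\frac1n\Lambda]$. That is,
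\[\sM=\bigoplus_{\alpha\in\Lambda_\Q}M_\alpha z^{-\alpha},\]
and for $m\in M_\beta$ we have
\[F(1\otimes mz^{-\beta})=F(m)z^{-p\beta},\qquad V(mz^{-\beta})=\sum_\alpha z^{p\alpha-\beta}\otimes V_\alpha(m)z^{-\alpha},\]
with the same range of summation as in \eqref{M2}.

The operator $\Theta$ preserves this decomposition of $\sM$. To check this we may take $k$ algebraically closed. A homomorphism $t:\frac1n\Lambda\to k^\times$ acts by $z^\alpha\mapsto[t(\alpha)]z^\alpha$, commuting with $\varphi$ and $\Gamma_n$. The group $G_T$ is equivariant for this action, so $\Theta$ commutes with it. Since these $t$ separate the summands, the claim follows. We may thus define $N_\alpha$ by
\[\Theta(mz^{-\alpha})=N_\alpha(m)z^{-\alpha}.\]
Condition \eqref{M1} is then equivalent to the Leibniz rule of Lemma \ref{conn}(1). By the formulas above, condition \eqref{M2} is equivalent to $\Theta=F\nabla V$, where $\nabla$ is the connection determined by $\Theta$ through Lemma \ref{conn}(2). So $N$ is a monodromy operator, and we have constructed an exact functor
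\[\fM^{\log}:(\fin/R)_f\longrightarrow BK^N(A),\qquad G\longmapsto(\fM(G),N).\]
If $G$ is classical, then $G_T$ is constant, so $M=M_0$ and $N_0=0$.

\subsection{Extensions}
Let $j\le m$. From now on $\Ext$ denotes the group of extensions killed by $p^m$, in $(\fin/R)_f$ or in $BK^N(A)$. Put
\[U(A)=1+\mathfrak m_R,\qquad H(A)=A/(E-\varphi)A.\]
The operator $E-\varphi$ is bijective on $W$, and it acts as $p$ on $J^i/J^{i+1}$ for $i\ge1$. So it is injective on $A$ and on each $A/J^i$. It follows that $H(A)=\varprojlim H(A/J^i)$, where each term is killed by a power of $p$. In particular $H(A)$ is $p$-adically separated, and as a quotient of $A$ it is $p$-adically complete.

An extension of $\fM^{\log}(\Z/p^m)$ by $\fM^{\log}(\mu_{p^j})$ splits as a graded module. After lifting $x_1$ in degree $0$, it is given by
\[Vx_1=1\otimes x_1+f\otimes x_0,\qquad N_0x_1=x_0\otimes\nu,\]
with $f\in A/p^j$ and $\nu\in W/p^j\otimes\Lambda$. Every $f$ occurs, and it determines $F$ by $F(1\otimes x_1)=Ex_1-fx_0$. Replacing $x_1$ by $x_1+yx_0$ changes $f$ by $(E-\varphi)y$. Condition \eqref{M2} says that $\sigma(\nu)=\nu$. Therefore
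\begin{equation}\label{ext}
\Ext\bigl(\fM^{\log}(\Z/p^m),\fM^{\log}(\mu_{p^j})\bigr)=H(A)/p^j\oplus\Lambda/p^j.
\end{equation}
The group of morphisms is $\ker(E-\varphi:A/p^j\to A/p^j)\cong H(A)[p^j]$.

For a unit $q$, the classes $f$ of its Kummer extensions are compatible as $j$ and $m$ vary. They define a homomorphism $\kappa:U(A)\to H(A)$. It is functorial for maps of augmented prisms which preserve $E$.

\begin{lem}\label{kappa}
The map $\kappa$ is bijective.
\end{lem}
\begin{proof}
Both sides are the limits of their values on the rings $A/J^i$. So we may assume that $A$ is finite over $W$, and we argue by induction on its rank. Both sides vanish for $A=W$. Otherwise choose a nonzero monomial $y\in J$ with $Jy=0$. Then $\varphi(y)=0$. The surjections $U(A)\to U(A/y)$ and $H(A)\to H(A/y)$ both have kernel $Wy/pWy$. We must show that $\kappa$ is bijective on these kernels.

We use Schlessinger's device. Consider the prism $A\times_{A/y}A$, with $E$ embedded diagonally. It maps to $A$ by the second projection. It maps to $W[\epsilon]=W[[t]]/(t^2)$ by $(a,a+by)\mapsto(a\bmod J)+b\epsilon$, and this map sends $E$ to $p$. The two maps identify the ideal $0\times Wy$ with $Wy$ and with $W\epsilon$. By functoriality we may therefore assume that $A=W[\epsilon]$ and $E=p$.

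The endomorphisms $\epsilon\mapsto[a]\epsilon$ show that $\kappa(1+a\epsilon)=a\kappa(1+\epsilon)$ in $H(A)=k\epsilon$. It remains to see that $\kappa(1+\epsilon)\ne0$. Take $C=W[t,(1+t)^{-1}]^\wedge$ with $\varphi(t)=t^p$, and consider the Kummer extension of $\Z/p$ by $\mu_p$ attached to $1+t$. Write $Vx_1=1\otimes x_1+f\otimes x_0$ and $\eta=c\,d\log(1+t)$. By Lemma \ref{conn}, the identity $\Theta x_1=F\nabla Vx_1$ reads
\[\eta=\varphi_1(\eta)+df.\]
Since $\varphi_1(\eta)$ is divisible by $t$, we get $f'(0)=c$. Hence $\kappa(1+\epsilon)=c\epsilon\ne0$.
\end{proof}

\begin{lem}\label{basic}
The functor $\fM^{\log}$ is bijective on $\Hom(\Z/p^m,\mu_{p^j})$ and on $\Ext(\Z/p^m,\mu_{p^j})$.
\end{lem}
\begin{proof}
The groups of morphisms do not depend on $m\ge j$. Consider the connecting maps of $0\to\mu_{p^i}\to\mu_{p^{i+j}}\to\mu_{p^j}\to0$. In the limit over $i$, they identify the two groups of morphisms with $U(A)[p^j]$ and $H(A)[p^j]$. Since $\fM^{\log}$ is exact, it induces the restriction of $\kappa$, which is bijective.

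By logarithmic Kummer theory \cite[4.1, 4.2]{K2},
\[\Ext(\Z/p^m,\mu_{p^j})=H^1_\kfl(R,\mu_{p^j})=U(A)/p^j\oplus\Lambda/p^j.\]
The first summand consists of classical groups. By Lemma \ref{kappa} it maps bijectively to the first summand of \eqref{ext}. For $\lambda\in\Lambda$, the corresponding torsor is the pushout of the $\Gamma_{p^j}$-torsor $\Spec R_{p^j}$ along the character $\lambda/p^j$. So $G_T$ is the Kummer extension attached to $z^\lambda$. Lemma \ref{conn}(3) gives $\nu\equiv c\lambda\bmod p$. Hence the induced endomorphism of $\Lambda/p^j$ is bijective as well.
\end{proof}

We can now prove the general form of Theorem \ref{thmB}.

\begin{thm}\label{thm-BK}
The functor $\fM^{\log}:(\fin/R)_f\to BK^N(A)$ is an equivalence, and both it and its inverse are exact. An object lies in
\begin{itemize}
\item $(\fin/R)_e$ if and only if all degrees of $M$ have order prime to $p$;
\item $(\fin/R)_r$ if and only if the $V$-nilpotent part of $M$ lies in $M_0$;
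\item $(\fin/R)_d$ if and only if $M=M_0$;
\item $(\fin/R)_c$ if and only if $M=M_0$ and $N_0=0$.
\end{itemize}
\end{thm}
\begin{proof}
A complex of three finite flat groups over $R_n$ is short exact if and only if its closed fibre is. By Dieudonn\'e theory over $k$, the functor therefore reflects exactness of complexes.

Apply Theorem \ref{input}(3) to the prisms $A_n[\Xi^i]$ for $i\le2$. It shows that connected groups are equivalent to connected graded Breuil--Kisin modules. By Cartier duality the same holds for unipotent objects, where a group is called unipotent if its dual is connected. By Lemma \ref{linear}(1), the functor $\fM^{\log}$ is thus an equivalence on connected objects and on unipotent objects. Both classes are closed under extensions, so it is also bijective on $\Ext$ within each class.

Next let $p\nmid n$, and let $k'/k$ be a finite Galois extension containing the $n$-th roots of unity. Put $A'=A_n\otimes_WW(k')$, with monoid $\frac1nP$. Then $A'/E$ is a Kummer \'etale Galois covering of $R$. Both categories satisfy descent along it, compatibly with $\fM^{\log}$. For graded modules this is Galois descent along $[\Spec A'_l/\Gamma'_l]\to[\Spec A_{nl}/\Gamma_{nl}]$. For monodromy operators, viewed as homogeneous operators $\Theta$, it is Galois descent along $W[\Lambda]^\wedge\to W(k')[\frac1n\Lambda]^\wedge$. So it suffices to prove the equivalence in the colimit over these coverings, and for objects killed by a fixed $p^m$. In the colimit, \'etale groups are constant and multiplicative groups are products of groups $\mu_{p^j}$. By Lemma \ref{coh}(2), the latter have no $H^2_\kfl$.

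We claim that the functor is bijective on $\Hom(L,G)$ and $\Ext(L,G)$ whenever $L$ is \'etale and $G$ is connected. First let $L=\Z/p^m$. There is an exact sequence $0\to G'\to G\to G''\to0$ with $G'$ multiplicative and $G''$ unipotent. It gives
\begin{multline*}
0\to\Hom(L,G')\to\Hom(L,G)\to\Hom(L,G'')\\
\to\Ext(L,G')\to\Ext(L,G)\to\Ext(L,G''),
\end{multline*}
and a similar sequence for the modules. The functor is bijective on the terms with $G'$ by Lemma \ref{basic}. It is bijective on the terms with $G''$ because $L$ and $G''$ are unipotent. For groups the last arrow is surjective, since $\Ext(L,-)=H^1_\kfl$ and $H^2_\kfl(G')=0$. It is then surjective for modules too, and the five lemma proves the claim in this case.

For general $L$, choose an exact sequence $0\to L_1\to L_0\to L\to0$ with $L_0$ free over $\Z/p^m$. We compare the sequences
\begin{multline*}
0\to\Hom(L,G)\to\Hom(L_0,G)\to\Hom(L_1,G)\\
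\to\Ext(L,G)\to\Ext(L_0,G)\to\Ext(L_1,G).
\end{multline*}
They show first that the functor is injective on $\Hom(L,G)$ for all $L$. Applying this to $L_1$ shows that it is bijective there. They then show that it is injective on $\Ext(L,G)$ for all $L$, and applying this to $L_1$ shows that it is bijective. This proves the claim.

In both categories every object is an extension of an \'etale object by a connected one, and morphisms from connected to \'etale objects vanish (Lemma \ref{linear}(2)). So the claim gives essential surjectivity. Moreover, if $G_i$ is an extension of an \'etale $L_i$ by a connected $G_i^\circ$, then in both categories there is an exact sequence
\[0\to\Hom(L_1,G_2^\circ)\to\Hom(G_1,G_2)\to\Hom(G_1^\circ,G_2^\circ)\oplus\Hom(L_1,L_2)\to\Ext(L_1,G_2^\circ).\]
This gives full faithfulness.

The criteria for $e$, $r$ and $d$ follow from Lemma \ref{kato} at the closed point, as in the proof of Theorem \ref{thmA}. Finally suppose that $M=M_0$ and $N_0=0$. Then $\fM$ descends to $A$ by Lemma \ref{descent}. Over the closed log point, $(\fM,N)$ is therefore the image of the classical group with Dieudonn\'e module $M$. The equivalence for this log point shows that $G$ is classical there. By Lemma \ref{kato}, $G$ is classical.
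\end{proof}

\begin{rmk}\label{final}
\begin{enumerate}
\item Suppose that all degrees of $M$ have order prime to $p$, and represent them by elements $\alpha\in\Lambda\otimes\Z_{(p)}$. Then $N=N_\alpha+p\alpha$ is a well-defined graded map $M\to M\otimes\Lambda$, and \eqref{M2} becomes the homogeneous equation $N=FNV$. For $M=M_0$, an object of $BK^N(A)$ is thus a classical object together with a solution of this equation, as in \cite[Thm. 3.1]{K1}.

\item At a geometric point, the Dieudonn\'e module of a log $p$-divisible group is free, and $F$ is bijective after inverting $p$. So multiplication by $p$ permutes its exponents, and they have order prime to $p$. This recovers Kato's equality $(\pdiv/X)_e=(\pdiv/X)_f$ for $p$-adic formal $X$. It also shows that no wild object is a subquotient of a log $p$-divisible group.

\item If $k$ is algebraically closed, every graded Breuil--Kisin module has a monodromy operator, because $h\mapsto h-FhV$ is surjective by Lang's theorem. For other $k$ this can fail. Let $R=\Z_p$, $A=\Z_p[[u]]$ and $E=p+u$. Let $\fM$ be free over $\F_p[[u^{1/p}]]$ on $e_0,e_1,e_2$, of degrees $0,\frac1p,0$. Put
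\[S=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix},\qquad
\begin{aligned}F&=\mathrm{diag}(1,u^{1-1/p},u)\,S,\\ V&=S^{-1}\mathrm{diag}(u,u^{1/p},1).\end{aligned}\]
On the fibre we have
\[Fe_0=Fe_1=e_0,\quad Fe_2=0,\quad Ve_0=Ve_1=0,\quad Ve_2=e_0-e_1+e_2.\]
Condition \eqref{M2} forces $N_{1/p}=0$, $N_0e_0=0$ and $N_0e_2=\nu e_0$, and it then reads
\[\nu^p-\nu=1.\]
So $\fM$ comes from no finite log group object over $\Z_p$. Over the unramified extension of degree $p$ it has exactly $p$ monodromy operators, and the Galois group permutes them transitively.
\end{enumerate}
\end{rmk}

\end{document}
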